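\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\diag}{diag}

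\begin{document}

\title{$G$-bundles on the projective line\\ and the implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.\ } We reprove the classification of $G$-bundles on
the projective line over any field, for every smooth affine group $G$ with
reductive identity component. Given the classical affineness of $\GL_n/G$, the
proof amounts to solving one matrix equation in formal power series. The solution
is unique, hence homogeneous, hence polynomial. The same device splits filtered
fiber functors over any ring.

\medskip
\noindent{\scshape MSC.\ } 14L15 (Primary), 14H60, 14L30, 14D23 (Secondary)

\section*{Introduction}

The purpose of this note is a short proof of the following theorem, which is the
first theorem of Wedhorn's paper \cite{Wed}. Here $H^1(-,G)$ stands for
isomorphism classes of $G$-bundles, and $\BB\Gm$ is the classifying stack of the
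multiplicative group.

\begin{introtheorem}[Theorem~\ref{Classify}]\label{IntroClassify}
Let $G$ be a smooth affine group scheme over a field $k$, with $G^0$ reductive.
Then pullback along the map $\PP^1_k \to \BB\Gm$ given by the $\Gm$-bundle
$\Aff^2_k\setminus\{0\} \to \PP^1_k$ is a bijection
\[
H^1(\BB\Gm,G) \xrightarrow{\ \sim\ } H^1(\PP^1_k,G).
\]
\end{introtheorem}

Concretely, the left hand side classifies $G$-bundles $P$ over $k$ together with
a cocharacter $\mu$ of $\Aut_G(P)$. The theorem goes back to Grothendieck
\cite{Gro} over the complex numbers. For connected groups over general fields it
was developed by Harder \cite{Har}, Gille \cite{Gil}, and Biswas and Nagaraj
\cite{BN}, and Ansch\"utz \cite{Ans} gave a Tannakian proof. The shortest proof
we know in the literature is Wedhorn's, which Bouthier, \v{C}esnavi\v{c}ius and
Scavia \cite[\S5.2]{BCS} carried over to a larger class of groups. It first
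extends a bundle from $\PP^1_k$ to the stack $[\Gm\backslash\Aff^2_k]$. It then
applies a lifting theorem for henselian pairs of stacks, deduced from work of
Alper, Hall and Rydh \cite{AHR} that rests on coherent completeness, Tannaka
duality and Artin approximation.

We argue with matrices instead. Embed $G$ in $\GL_n$. Since vector bundles on
$\PP^1_k$ split, a $G$-bundle is described by a diagonal cocharacter $\lambda$ of
$\GL_n$ and a map
\[
\sigma\colon \Aff^2_k\setminus\{0\} \longrightarrow \GL_n/G,
\qquad \sigma(tu) = \lambda(t)\sigma(u).
\]
The target is affine, so $\sigma$ is defined at $0$ as well. The coset $\sigma(0)$
with its action of $\lambda$ is the pair $(P,\mu)$ we are looking for. To identify
the bundle with the pullback of this pair, we solve
\begin{equation}
(1+w(u))\cdot\sigma(0) = \sigma(u) \tag{$*$}
\end{equation}
for a matrix $w(u)$ in a $\lambda$-stable complement to the Lie algebra of the
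stabilizer of $\sigma(0)$. The implicit function theorem gives exactly one formal
solution with $w(0)=0$. By uniqueness its entries are homogeneous, so they are
polynomials, and $1+w$ is the required isomorphism.

Beyond the basic theory of smooth morphisms and torsors, the only result we quote
is the affineness of $\GL_n/G$ (Theorem~\ref{Matsushima}), which is also used in
\cite{Wed} and \cite{BCS}. We do need the splitting of vector bundles, which
\cite{Wed} avoids, and we include its short proof. There is no deformation theory
of bundles, no reduction to connected groups or to algebraically closed fields,
and stacks appear only in the notation.

Several ingredients are borrowed. Passing to the origin of $\Aff^2_k$ is the idea
of \cite{Wed}, and extending a reduction of structure group by affineness of
$\GL_n/G$ is due to Colliot-Th\'el\`ene and Sansuc
\cite[Th\'eor\`eme~6.13]{CTS}. The closest earlier argument is the proof of the
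Cartan decomposition by Alper, Halpern-Leistner and Heinloth \cite[\S2]{AHH}; see
also \cite[Lemma~1.7]{Hei} for bundles on $[\Gm\backslash\Aff^1]$. These authors
extend an equivariant bundle over a surface, lift an equivariant isomorphism
through successive infinitesimal neighborhoods of the fixed point, and algebraize
it one degree at a time. Their method could also be applied to $\PP^1_k$, and we
take from it the observation that a grading makes formal solutions algebraic. The
simplification offered here is that no bundle is extended and no equivariant
lifts are chosen step by step: both are replaced by the equation~($*$).
Equivariant slices are a familiar tool from \cite{BB} and \cite{Lun}, and
Proposition~\ref{Lift} may be viewed as a version for families of the conjugacy
result \cite[Theorem~3.3]{BMRT}.

The same device works over a base ring.

\begin{introtheorem}[Theorem~\ref{Graded}]\label{IntroGraded}
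Let $B = \bigoplus_{d\geq0}B_d$ be a graded ring and let $G$ be a smooth
quasi-affine group scheme over $B_0$. Then pullback is a bijection
$H^1(\BB\mathbb{G}_{m,B_0},G) \to H^1([\Gm\backslash\Spec B],G)$.
\end{introtheorem}

This is the case of the lifting theorem of \cite[\S3.2]{Wed} that is used in both
applications given there, the second being the splitting of filtered fiber
functors. We neither use nor reprove the lifting theorem for arbitrary henselian
pairs. The proof of Theorem~\ref{IntroClassify} does not depend on
Theorem~\ref{IntroGraded}.

\subsection*{Notation}

Except in Section~\ref{SecGraded}, we work over a field $k$, and $G$ is a smooth
affine group scheme over $k$. We write $u=(u_1,u_2)$ for the coordinates of
$\Aff^2$ and put $U := \Aff^2\setminus\{0\}$. The group $\Gm$ acts on both by
scaling. Identities between morphisms are written on points with values in
arbitrary $k$-algebras. A $G$-bundle is a right $G$-torsor for the fppf topology.
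Recall that every $G$-equivariant map between $G$-bundles over the same base is an
isomorphism.

\section{Preliminaries on $G$-bundles}

\subsection{Equivariant bundles}

Let $T$ be a scheme with a $\Gm$-action. A $G$-bundle on $[\Gm\backslash T]$ is an
\emph{equivariant $G$-bundle} on $T$, that is, a $G$-bundle with a left
$\Gm$-action that lifts the action on $T$ and commutes with $G$. For $T=\Spec k$
this is a pair $(P,\mu)$ as in the introduction. For $T=U$ it is the same as a
$G$-bundle on $\PP^1$, by descent along $U\to\PP^1$. In these terms the map in
Theorem~\ref{IntroClassify} is
\begin{equation}\label{EqPullback}
(P,\mu) \longmapsto U\times P, \qquad t\cdot(u,p) = (tu,\mu(t)p).
\end{equation}

\subsection{Vector bundles on the projective line}

We recall the splitting of vector bundles with its standard proof, which is
essentially that of \cite{Gro}.

\begin{lemma}\label{Split}
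Every equivariant $\GL_n$-bundle on $U$ is isomorphic to $U\times\GL_n$ with the
action $t\cdot(u,g) = (tu,\lambda(t)g)$, where
$\lambda(t)=\diag(t^{a_1},\dots,t^{a_n})$ for some integers $a_1\geq\dots\geq a_n$.
\end{lemma}

\begin{proof}
The bundle described corresponds to $\bigoplus_i\Oc(a_i)$. So we must show that a
vector bundle $\Vc\neq0$ on $\PP^1$ is a sum of line bundles. Twist $\Vc$ so that
$H^0(\Vc)\neq0$ and $H^0(\Vc(-1))=0$. A nonzero section of $\Vc$ then has no zeros,
and gives an exact sequence $0\to\Oc\to\Vc\to\Vc'\to0$ of vector bundles. By
induction on the rank, $\Vc'=\bigoplus_i\Oc(d_i)$. As $H^1(\Oc(-1))=0$, we have
$H^0(\Vc'(-1))=0$, so all $d_i\leq0$. Hence
$\Ext^1(\Vc',\Oc)=\bigoplus_iH^1(\Oc(-d_i))=0$, and the sequence splits.
\end{proof}

\subsection{The quotient $\GL_n/G$}

Choose a closed embedding $G\subseteq\GL_n$ and let
\[
q\colon\GL_n\longrightarrow X:=\GL_n/G
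\]
be the quotient map. It is a $G$-bundle, so $q$ and $X$ are smooth. Reductivity
will enter only through Matsushima's criterion.

\begin{theorem}[{\cite[Theorem~A]{Ric}}]\label{Matsushima}
If $G^0$ is reductive, then $X$ is affine.
\end{theorem}

The reference assumes $k$ algebraically closed. This is no restriction, because
$X$ is compatible with field extensions and affineness descends along them. See
also \cite[Theorems~9.4.1 and 9.7.6]{Alp}.

\section{Extension and lifting of equivariant maps}

\subsection{Extension across the origin}

\begin{lemma}\label{Extend}
Let $Y$ and $Z$ be affine $k$-schemes. Every morphism $U\times Y\to Z$ extends
uniquely to $\Aff^2\times Y$.
\end{lemma}

\begin{proof}
Both $U\times Y$ and $\Aff^2\times Y$ have $k[u]\otimes_k\Gamma(Y,\Oc_Y)$ as their
ring of functions.
\end{proof}

If the given morphism is equivariant for an affine group $H$ acting through a
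linear action on $\Aff^2$ and actions on $Y$ and $Z$, then so is the extension.
This follows from uniqueness for $H\times Y$ in place of $Y$.

\subsection{Lifting to $\GL_n$}

The next result is the heart of the proof. Let $\lambda$ be as in
Lemma~\ref{Split}, and suppose that $X$ is affine.

\begin{proposition}\label{Lift}
Let $\sigma\colon\Aff^2\to X$ satisfy $\sigma(tu)=\lambda(t)\sigma(u)$, and put
$x:=\sigma(0)$. Then there is a morphism $h\colon\Aff^2\to\GL_n$ with
\[
h(u)\,x=\sigma(u) \qquad\text{and}\qquad h(tu)=\lambda(t)h(u)\lambda(t)^{-1}.
\]
\end{proposition}

\begin{proof}
The orbit map $\GL_n\to X$, $g\mapsto gx$, is smooth, since over $\bar k$ it
differs from $q$ by a translation. As $\lambda$ fixes $x$, it is
$\Gm$-equivariant when $\lambda$ acts on $\GL_n$ by conjugation. Its differential
at $1$ is therefore a surjection $M_n(k)\to T_xX$ of graded vector spaces. Let
$W\subseteq M_n(k)$ be a graded complement of the kernel. Then $w\mapsto(1+w)x$,
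defined near $0$ in the affine space $W$, is \'etale at $0$.

Now apply the formal implicit function theorem, that is, the unique lifting
property of \'etale maps for the rings $R[u]/(u)^d$. It says that for any
$k$-algebra $R$, a point of $X(R[[u]])$ with value $x$ at $u=0$ equals $(1+w)x$
for a unique $w\in W\otimes_kR[[u]]$ with $w(0)=0$. Taking $R=k$, we get a matrix
of power series $w(u)$ with
\begin{equation}\label{EqMain}
(1+w(u))\,x=\sigma(u).
\end{equation}
Next take $R=k[t,t^{-1}]$ and the point $\sigma(tu)=\lambda(t)\sigma(u)$. Both
$w(tu)$ and $\lambda(t)w(u)\lambda(t)^{-1}$ are solutions for this point, so they
are equal. For the entries this reads
\[
w_{ij}(tu)=t^{a_i-a_j}\,w_{ij}(u).
\]
Thus $w_{ij}$ is a homogeneous polynomial of degree $a_i-a_j$. It has no constant
term, so it vanishes if $a_i\leq a_j$. Hence $h:=1+w$ is a unipotent triangular
matrix over $k[u]$ satisfying the second identity. The first is \eqref{EqMain},
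which holds in $X(k[u])$ because $X$ is affine and $k[u]\subseteq k[[u]]$.
\end{proof}

\begin{example}
Let $G=\mathrm{O}_n$ and $\operatorname{char}k\neq2$. Then $X$ is the space of
invertible symmetric matrices, with the action $g\cdot s=gsg^{\mathsf T}$. One can
take $W=\{w: wx\text{ is symmetric}\}$. Equation~\eqref{EqMain} becomes
$(1+w)^2=\sigma x^{-1}$, so $h=(\sigma x^{-1})^{1/2}$. The binomial series
terminates because $\sigma x^{-1}-1$ is strictly triangular.
\end{example}

\section{Applications}

\subsection{The classification on the projective line}

\begin{theorem}\label{Classify}
If $G^0$ is reductive, then \eqref{EqPullback} induces a bijection
\[
H^1(\BB\Gm,G)\xrightarrow{\ \sim\ }H^1(\PP^1_k,G).
\]
\end{theorem}

\begin{proof}
\emph{Surjectivity.} Let $E$ be an equivariant $G$-bundle on $U$. By
Lemma~\ref{Split}, applied to $E\times^G\GL_n$, we may regard $E$ as a $G$-subbundle
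of $U\times\GL_n$ that is stable under $t\cdot(u,g)=(tu,\lambda(t)g)$. Dividing by
$G$ gives a morphism $\sigma\colon U=E/G\to X$ such that
\[
E=\{(u,g): q(g)=\sigma(u)\} \qquad\text{and}\qquad \sigma(tu)=\lambda(t)\sigma(u).
\]
By Theorem~\ref{Matsushima} and Lemma~\ref{Extend}, $\sigma$ extends equivariantly
to $\Aff^2$. Let $x$ and $h$ be as in Proposition~\ref{Lift}. The fiber
$P:=q^{-1}(x)$ is a $G$-bundle over $k$. Since $\lambda$ fixes $x$, the rule
$\mu(t)p:=\lambda(t)p$ defines a $\Gm$-action on $P$ that commutes with $G$. As
$q(h(u)p)=h(u)x=\sigma(u)$, we have a map of $G$-bundles
\[
U\times P\longrightarrow E,\qquad (u,p)\longmapsto(u,h(u)p).
\]
It is $\Gm$-equivariant because $h(tu)\lambda(t)=\lambda(t)h(u)$. So $E$ is
isomorphic to the pullback of $(P,\mu)$.

\emph{Injectivity.} An isomorphism between the pullbacks of $(P,\mu)$ and
$(P',\mu')$ is given by a map $\alpha\colon U\times P\to P'$ that is equivariant
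for $\Gm$ and for $G$. The schemes $P$ and $P'$ are affine, so $\alpha$ extends
equivariantly to $\Aff^2\times P$ by Lemma~\ref{Extend}. Then $\alpha(0,-)$ is an
isomorphism $(P,\mu)\to(P',\mu')$.
\end{proof}

The classical form of the theorem follows at once.

\begin{corollary}
Let $G^0$ be reductive. A $G$-bundle on $\PP^1_k$ is Zariski locally trivial if
and only if it is trivial at one rational point, and
\[
H^1_{\mathrm{Zar}}(\PP^1_k,G)\cong\Hom(\Gm,G)/G(k).
\]
\end{corollary}

\begin{proof}
The map $U\to\PP^1$ has sections over the two standard charts. On each chart the
pullback of $(P,\mu)$ is therefore constant with fiber $P$, so both conditions say
that $P$ is trivial. Pairs with $P$ trivial are cocharacters of $G$ up to
conjugation by $G(k)$.
\end{proof}

\begin{remark}
Only Lemma~\ref{Split} is special to the projective line. For $G^0$ reductive and
any $r\geq1$, the same proof shows that $H^1(\BB\Gm,G)\to H^1(\PP^r_k,G)$ is
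injective. Its image consists of the bundles whose vector bundle, for the chosen
embedding $G\subseteq\GL_n$, is a sum of line bundles.
\end{remark}

\subsection{Graded rings and filtered fiber functors}\label{SecGraded}

Let $B=\bigoplus_{d\geq0}B_d$ be a graded ring. Put $A:=B_0$ and $T:=\Spec B$, and
regard $\Spec A$ as the closed subscheme of $T$ defined by $B_{\geq1}$. The grading
gives an action of $\Gm$ on $T$.

\begin{theorem}\label{Graded}
For every smooth quasi-affine group scheme $G$ over $A$, pullback is a bijection
\[
H^1(\BB\mathbb{G}_{m,A},G)\xrightarrow{\ \sim\ }H^1([\Gm\backslash T],G).
\]
\end{theorem}

\begin{proof}
Restriction to $\Spec A$ is a left inverse, so it remains to prove surjectivity.
Let $E$ be an equivariant $G$-bundle on $T$ with restriction $E_0$ to $\Spec A$,
and put $Y:=\Isom_G(E_0\times_AT,E)$. By descent, $Y$ is a smooth quasi-affine
$T$-scheme. It carries a compatible $\Gm$-action, and the identity of $E_0$ is a
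fixed point $y\in Y(A)$. We need an equivariant section of $Y\to T$.

The ring $C:=\Gamma(Y,\Oc_Y)$ is a graded $B$-algebra, and $Y$ is a $\Gm$-stable
open subscheme of $\Spec C$. The point $y$ is a graded surjection $C\to A$; let $J$
be its kernel. The graded $A$-module
\[
N:=J/(J^2+B_{\geq1}C)=y^*\Omega^1_{Y/T}
\]
is finite projective, so $J\to N$ has a graded $A$-linear section. Let
$Y'\subseteq Y$ be the zero locus of its image. This slice plays the role of $W$ in
Proposition~\ref{Lift}. It is $\Gm$-stable and contains $y$, and it is \'etale over
$T$ along $y$ by the Jacobian criterion.

Hence, for each $d\geq1$, the point $y$ extends to a unique $T$-morphism
$s_d\colon\Spec B/B_{\geq d}\to Y'$. Uniqueness also holds after base change to
$A[t,t^{-1}]$, where it gives $s_d(tb)=t\,s_d(b)$. So the $s_d$ yield compatible
maps of graded $B$-algebras $C\to B/B_{\geq d}$. In degree $m$ the target equals
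$B_m$ as soon as $d>m$. We obtain a map of graded $B$-algebras $C\to B$, that is,
an equivariant section $s\colon T\to\Spec C$ extending $y$.

Finally, $s^{-1}(Y)$ is a $\Gm$-stable open neighborhood of $\Spec A$ in $T$. The
action extends to a map $\Aff^1\times T\to T$ that sends $\{0\}\times T$ into
$\Spec A$. So every orbit meets $s^{-1}(Y)$, and $s^{-1}(Y)=T$.
\end{proof}

\begin{remark}
Take $B=A[z]$ with $z$ of degree $1$. Suppose that $G$ is the base change of a flat
quasi-affine group scheme over a qcqs base whose classifying stack has the
resolution property. The two sides in Theorem~\ref{Graded} then classify graded and
filtered fiber functors over $A$; see \cite[\S4.3]{Wed} for this dictionary. The
theorem thus recovers the result of \cite{Wed}, obtained for affine groups also by
Ziegler \cite{Zie}, that every filtered fiber functor comes from a graded one,
which is unique up to isomorphism.
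\end{remark}

\end{document}
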